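\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}

\DeclareMathOperator{\sh}{shape}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\id}{id}
\newcommand\calh{\mathcal{H}}
\newcommand\calb{\mathcal{B}}
\newcommand\calo{\mathcal{O}}
\newcommand\one{\mathbf{1}}
\newcommand\fqsym{\mathbf{FQSym}}
\newcommand\fsym{\mathbf{FSym}}
\newcommand\sn{\mathfrak{S}_n}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{Sharp Conditions for Weak Lumpings of Descent Operator Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak lumping is a function of a Markov chain that is itself Markov from suitable initial distributions. Pang obtained such lumpings from subquotients of combinatorial Hopf algebras, under a sufficient condition on the initial distribution. We give a Hopf-algebraic method for finding necessary and sufficient conditions, and apply it to her lift of restriction-then-induction to shuffles-with-standardisation. For the top-to-random shuffle, for riffle-shuffles of any rational bias other than $\frac12$, and for almost every cut distribution, the RSK shape is a Markov chain if and only if the initial recording tableau is uniform given its shape. For almost every symmetric cut distribution, the same holds up to evacuation.
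\end{abstract}

\section{Introduction}

Whether a statistic of a Markov chain has the Markov property can depend on how the chain starts. Take a permutation of $1,\dots,n$, delete its last letter, relabel the others by $1,\dots,n-1$ in the same relative order, and insert $n$ in a uniform position. Repeat this, and watch only the RSK shape. From the identity, the shapes form the down-up chain on partitions studied by Fulman \cite{Ful04}. From $132$, they do not. Which initial distributions work?

Pang \cite{Pan19} placed this example in a general theory: quotients of a combinatorial Hopf algebra give strong lumpings of its descent operator chains, and subalgebras give weak lumpings, by the criterion of Rogers and Pitman \cite{RP81}. The chain above belongs to the family of $P$-shuffles-with-standardisation, where $P$ is the law of the pile sizes in a cut of the deck. Her main application \cite[Th.~3.11]{Pan19} says that all these chains lump via RSK shape, provided that the initial distribution is constant on plactic classes.

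These conditions are only sufficient. For an arbitrary finite chain, Gurvits and Ledoux \cite{GL05} give a necessary and sufficient condition, in terms of a subspace that must be computed from the transition matrix. Crane, Guti\'errez, Russell and Wildon \cite{CGRW} developed this into an algebraic description of all valid initial distributions for irreducible random walks on groups, lumped to left cosets. Shuffles-with-standardisation are not random walks on groups, and we know of no earlier determination of their valid initial distributions.

This paper computes the relevant subspace for all $n$ at once, by using the Hopf structure to pass from degree $n$ to degree $n-1$. The results are:
\begin{itemize}
\item (Section \ref{sec:IB}/I.B, Theorem \ref{thm:general}) On any combinatorial Hopf algebra, two conditions on the down and up operators identify all valid initial distributions, for chains of top-or-bottom-to-random type and for almost every $P$.
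\item (Section \ref{sec:IIA}/II.A, Theorem \ref{thm:subalgebra}) For a lumping from a Hopf subalgebra of the Malvenuto-Reutenauer algebra that separates $12$ from $21$, Pang's sufficient condition is also necessary, for top-to-random and for almost every $P$.
\item (Sections \ref{sec:IIB}--\ref{sec:IID}/II.B--II.D, Theorem \ref{thm:main}) For the RSK shape, her condition is far from necessary. The lumping holds for all $P$ if and only if the initial recording tableau is uniform given its shape. This is also the exact condition for top-to-random alone, for each riffle-shuffle of rational bias $p\neq\frac12$, and for almost every single $P$. When $P$ is symmetric under turning the deck over, a strictly weaker condition suffices, and it is exact for almost every such $P$.
\end{itemize}
For $n=10$, the last result enlarges the known polytope of valid initial distributions from dimension $9495$ to dimension $3619345$, and shows that it cannot be enlarged further. Section \ref{sec:IIE}/II.E solves the problem for shuffles that move $k$ bottom cards, and finds all $P$ for which no hypothesis is needed. We do not obtain the answer for every individual $P$: in particular, necessity remains open for the unbiased riffle-shuffle.

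\section{Part I: General Theory}

\subsection{Notation}

Let $\calh=\bigoplus_n\calh_n$ be a graded connected Hopf algebra over $\mathbb R$, with finite bases $\calb_n$ of $\calh_n$ in which the product $m$ and coproduct $\Delta$ have non-negative coefficients. For a composition $I$ of $n$, write $\Delta_I$ for the component of the iterated coproduct in multidegree $I$. Assume $\calb_1=\{\bullet\}$ and $\Delta_{1,\dots,1}(x)=\bullet^{\otimes n}$ for $x\in\calb_n$. This is the setting of \cite[Th.~3.2]{Pan19}, after the Doob rescaling of the basis.

A \emph{cut distribution} is a probability distribution $P$ on the compositions of $n$. (Parts of size zero may be added or deleted without effect.) Its \emph{descent operator} is
\[
m\Delta_P:=\sum_I w_I\,m\Delta_I,\qquad w_I:=P(I)\Big/\binom nI ,
\]
where $\binom nI$ is the multinomial coefficient. The associated chain $\{X_t\}$ on $\calb_n$ moves from $x$ to $y$ with probability $K(x,y)$, the coefficient of $y$ in $m\Delta_P(x)$.

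Identify $\calh_n^*$ with the functions on $\calb_n$. The action $(Kf)(x)=\sum_yK(x,y)f(y)$ is then the operator $m\Delta_P$ of the dual Hopf algebra $\calh^*$. The constant function $\one_n$ on $\calb_n$ is the $n$th power of $\one_1$ in $\calh^*$. For a distribution $\mu$, write $\mu(f)$ for the expectation of $f$.

\subsection{I.A: Observable Functions and Valid Initial Distributions}

Let $\theta$ be a statistic defined on every $\calb_n$. For a value $a$ of $\theta$, let $\Pi_a$ be pointwise multiplication by the indicator of the fibre $\theta^{-1}(a)$. Throughout Part I, suppose that some weak lumping is already known for each $P$. That is, there are a matrix $\bar K$ and distributions $\pi^a$ on the fibres $\theta^{-1}(a)$ such that, if $X_0$ has law $\pi^a$, then $\{\theta(X_t)\}$ is Markov with transition matrix $\bar K$.

\begin{defn}
An initial distribution $\mu$ is \emph{valid} if it makes $\{\theta(X_t)\}$ Markov with transition matrix $\bar K$. The space $\calo_P$ of \emph{observable functions} is the smallest subspace of $\calh_n^*$ that contains $\one_n$ and is stable under $K$ and all $\Pi_a$.
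\end{defn}

Given a convex set $\mathcal P$ of cut distributions, ``almost every $P\in\mathcal P$'' will mean every $P$ outside the zero set of some polynomial that does not vanish identically on $\mathcal P$. The next lemma is standard linear algebra for functions of Markov chains; compare \cite{GL05}.

\begin{lem}\label{lem:obs}\leavevmode
\begin{enumerate}[label=\roman*.]
\item Two initial distributions give the same law to $\{\theta(X_t)\}$ if and only if they agree on $\calo_P$.
\item $\mu$ is valid if and only if it agrees with $\tilde\mu:=\sum_a\mu(\theta^{-1}(a))\,\pi^a$ on $\calo_P$.
\item Suppose a subspace $L$ contains $\calo_P$ for all $P$ in a convex set $\mathcal P$. If $\calo_P=L$ for one $P\in\mathcal P$, then $\calo_P=L$ for almost every $P\in\mathcal P$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\calo_P$ is spanned by the functions
\begin{equation}\label{eq:words}
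\Pi_{a_0}K\Pi_{a_1}K\cdots K\Pi_{a_t}\one_n .
\end{equation}
The $\mu$-expectation of (\ref{eq:words}) is the probability of observing $a_0,\dots,a_t$, which gives i. From $\tilde\mu$, the observed process is Markov with matrix $\bar K$, and $\theta(X_0)$ has the same law as under $\mu$. So ii follows from i. For iii, choose expressions (\ref{eq:words}) forming a basis of $L$ at the given $P$. Their determinant in a fixed basis of $L$ is the required polynomial.
\end{proof}

\subsection{I.B: Down and Up Operators and a Converse to Weak Lumping}\label{sec:IB}

Let $V$ be a graded Hopf subalgebra of $\calh^*$ that contains $\one_1$ and is stable under all $\Pi_a$. Then $\calo_P\subseteq V_n$ for every $P$, and we seek conditions for equality. For $f\in V_\ell$, define $U,U',D,D'$ by
\[
Uf=f\one_1,\qquad U'f=\one_1f,\qquad \Delta_{\ell-1,1}f=Df\otimes\one_1,\qquad \Delta_{1,\ell-1}f=\one_1\otimes D'f ,
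\]
with $D=D'=0$ on $V_0$. For $q\in[0,1]$, put $U_q=qU+(1-q)U'$ and $D_q=qD+(1-q)D'$.

\begin{defn}
A cut distribution is of \emph{end type with parameter $q$} if it can be sampled as follows. Choose $r\in\{0,\dots,n\}$ with probability $\rho_r$, where $\rho_1>0$. Choose $j$ from the binomial distribution with parameters $r$ and $q$. Output $(1^{r-j},n-r,1^j)$.
\end{defn}

In terms of cards, each of $r$ cards comes from the bottom with probability $q$, and otherwise from the top. When $\rho_1=1$ this is the top-or-bottom-to-random shuffle, which is top-to-random for $q=0$ and bottom-to-random for $q=1$. Binomial $\rho$ gives the trinomial shuffles of \cite{DFP92,Pan16}.

\begin{thm}[Valid initial distributions for descent operator chains]\label{thm:general}
Fix $q\in[0,1]$. Suppose that, for $1\le\ell\le n$,
\begin{enumerate}
\item $\Pi_aU_qV_{\ell-1}=\Pi_aV_\ell$ for every $a\in\theta(\calb_\ell)$;
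\item for every $b\in\theta(\calb_{\ell-1})$, the operator $\Pi_b$ on $V_{\ell-1}$ lies in the unital algebra generated by the operators $G_a:=D_q\Pi_aU_q$, for $a\in\theta(\calb_\ell)$.
\end{enumerate}
Then $\calo_P=V_n$ for every $P$ of end type with parameter $q$, and for almost every cut distribution $P$. For all these $P$, a distribution $\mu$ is valid if and only if $\mu(f)=\tilde\mu(f)$ for all $f\in V_n$.
\end{thm}

In other words, the law of the observed process carries exactly the same information as the image of $\mu$ in the quotient Hopf algebra $\calh/V^\perp$.

The proof uses the commutation relation of dual graded graphs \cite{Fom94}, whose role in these chains was pointed out in \cite{Pan16}. By associativity and coassociativity, $UU'=U'U$ and $DD'=D'D$. Since $\Delta$ is multiplicative, $D$ and $D'$ are derivations sending $\one_1$ to $1$. Hence
\[
[D,U]=[D,U']=[D',U]=[D',U']=\id .
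\]
So $U-U'$ and $D-D'$ commute with all four operators. Set
\[
S:=U_qD_q,\qquad N:=q(1-q)(U-U')(D-D').
\]
Then $N$ also commutes with all four, and $N^{n+1}=0$ on $V_n$. From $D_qU_q=S+1$, induction gives
\begin{equation}\label{eq:falling}
U_q^rD_q^r=(S)_r:=S(S-1)\cdots(S-r+1),\qquad D_q^rU_q^r=(S+1)\cdots(S+r).
\end{equation}
In particular $(S)_{n+1}=0$ on $V_n$, so $S$ is diagonalisable there with eigenvalues in $\{0,\dots,n\}$.

Let $\calo_\ell$ denote the smallest subspace of $V_\ell$ that contains $\one_\ell$ and is stable under $S$, $N$ and all $\Pi_a$.

\begin{lem}\label{lem:jordan}
If $P$ is of end type with parameter $q$, then $\calo_P=\calo_n$.
\end{lem}
\begin{proof}
We show that $\mathbb R[K]=\mathbb R[S,N]$ as algebras of operators on $V_n$. With $c_r=\rho_r(n-r)!/n!$,
\[
K=\sum_rc_r\sum_j\binom rjq^j(1-q)^{r-j}\,U'^{\,r-j}U^jD'^{\,r-j}D^j .
\]
The inner sum results from expanding $(qUD+(1-q)U'D')^r$ as if all four symbols commuted, and writing the up operators on the left. For commuting symbols,
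\[
qUD+(1-q)U'D'=U_qD_q+q(1-q)(U-U')(D-D').
\]
Therefore the inner sum is $\sum_i\binom riN^iU_q^{r-i}D_q^{r-i}=\sum_i\binom riN^i(S)_{r-i}$, and $K\in\mathbb R[S,N]$.

On the $s$-eigenspace of $S$, this gives $K=F_s(N)$ for a polynomial $F_s$ with
\[
F_s(0)=\sum_rc_r(s)_r,\qquad F_s'(0)=\sum_{r\ge1}rc_r(s)_{r-1}\ge c_1>0 .
\]
The numbers $F_s(0)$ increase strictly with $s\in\{0,\dots,n\}$. So the eigenspaces of $S$ are the generalised eigenspaces of $K$, and the projections onto them are polynomials in $K$. On each of them, $N$ is a polynomial in $K$, because $N$ is nilpotent and $F_s-F_s(0)$ has a compositional inverse as a formal power series.
\end{proof}

\begin{lem}\label{lem:descend}
If condition 2 holds in degree $\ell$, then $U_q\calo_{\ell-1}\subseteq\calo_\ell$.
\end{lem}
\begin{proof}
Let $W=D_q\calo_\ell$. It contains $D_q\one_\ell=\ell\one_{\ell-1}$. It is stable under $N$, which commutes with $D_q$. It is stable under each $G_a$, because $G_aD_q=D_q\Pi_aS$. Hence it is stable under $S=\sum_aG_a-1$ and, by condition 2, under each $\Pi_b$. So $\calo_{\ell-1}\subseteq W$, and $U_q\calo_{\ell-1}\subseteq S\calo_\ell\subseteq\calo_\ell$.
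\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Clearly $\calo_0=V_0$. If $\calo_{\ell-1}=V_{\ell-1}$, then Lemma \ref{lem:descend} and condition 1 give $\calo_\ell\supseteq\Pi_aU_qV_{\ell-1}=\Pi_aV_\ell$ for all $a$. Thus $\calo_n=V_n$. Now apply Lemmas \ref{lem:jordan} and \ref{lem:obs}.
\end{proof}

\section{Part II: Sharp Lumpings of Shuffles-with-Standardisation}

\subsection{Notation}

From now on $\calh$ is the Malvenuto-Reutenauer algebra $\fqsym$ \cite{MR95}, with basis the permutations in one-line notation. The \emph{standardisation} $\std$ relabels a word or tableau with distinct entries by $1,2,\dots$, preserving their relative order. The product of $\sigma\in\mathfrak S_i$ and $\tau\in\mathfrak S_j$ is the sum of all interleavings of $\sigma$ with $(\tau_1+i,\dots,\tau_j+i)$. The coproduct deconcatenates a word and standardises both pieces. The chain from $m\Delta_P$ is the \emph{$P$-shuffle-with-standardisation}.

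Write $\SYT(\lambda)$ for the set of standard tableaux of shape $\lambda$, and $\dim\lambda$ for its size; similarly for skew shapes. Let $Q(\sigma)$ be the RSK recording tableau of $\sigma$, which is the insertion tableau of $\sigma^{-1}$. Two words are in the same \emph{plactic class}, written $\equiv$, if they have the same insertion tableau. This relation is compatible with concatenation. The \emph{row word} of a tableau $T$ lists its rows from bottom to top, and has insertion tableau $T$. Reversing and complementing a permutation changes its insertion tableau by \emph{evacuation} $e$, a shape-preserving involution. See \cite{Ful97} for these facts.

If $P$ is not concentrated at $(n)$, the uniform distribution is the only stationary distribution \cite[Th.~3.3]{Pan19}. Averaging the law of $(\theta(X_t),\theta(X_{t+1}))$ over $t$ then shows that a lumping via $\theta$ has only one possible transition matrix. So in this part ``$\mu$ is valid'' simply means that $\{\theta(X_t)\}$ is a time-homogeneous Markov chain.

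\subsection{II.A: Subalgebras and the Insertion Tableau}\label{sec:IIA}

Suppose the sums of the fibres of $\theta$ span a graded Hopf subalgebra of $\fqsym$. Then, by \cite[Th.~2.16, Th.~3.8]{Pan19}, every distribution that is constant on fibres is valid, for every $P$. The examples listed in \cite[Sec.~II.C]{Pan19} include the insertion tableau, the binary search tree, twin binary trees and the rising sequence lengths. The following converse covers all four.

\begin{thm}[Converse to weak lumping from subalgebras]\label{thm:subalgebra}
Suppose the fibre sums of $\theta$ span a graded Hopf subalgebra of $\fqsym$, and $\theta(12)\neq\theta(21)$. For every $P$ of end type with $q\in\{0,1\}$, and for almost every $P$, the law of $\{\theta(X_t)\}$ determines the law of $X_0$. For these $P$, a distribution is valid if and only if it is constant on the fibres of $\theta$.
\end{thm}

The case $n=2$ shows that the hypothesis $\theta(12)\ne\theta(21)$ is needed.

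\begin{proof}
Reverse-complement is an anti-automorphism of both the product and the coproduct, so it suffices to treat $q=1$. Apply Theorem \ref{thm:general} with $V=\calh^*$ and each $\pi^a$ uniform. For $\sigma\in\mathfrak S_\ell$ and $\tau\in\mathfrak S_{\ell-1}$, we have $Uf(\sigma)=f(\std(\sigma_1\cdots\sigma_{\ell-1}))$, and $Df(\tau)$ is the sum of $f$ over all insertions of $\ell$ into $\tau$.

\emph{Condition 1.} We need $\sigma\mapsto\std(\sigma_1\cdots\sigma_{\ell-1})$ to be injective on each fibre. Let $\epsilon_i(\sigma)$ be $0$ if $i$ precedes $i+1$ in $\sigma$, and $1$ otherwise. The subalgebra contains $\bullet^{i-1}\cdot12\cdot\bullet^{\ell-i-1}$, which is the sum of all $\sigma$ with $\epsilon_i(\sigma)=0$. So each $\epsilon_i$ is constant on fibres.

Suppose that $\sigma,\sigma'$ lie in one fibre, have the same image $\tau$, and end in letters $j<k$ respectively. Their common values $\epsilon_i$ satisfy $\epsilon_j=1$ and $\epsilon_{k-1}=0$. But $\epsilon_i(\sigma')=\epsilon_i(\tau)=\epsilon_{i+1}(\sigma)$ for $j\le i\le k-2$. So $\epsilon_j=\epsilon_{k-1}$, a contradiction.

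\emph{Condition 2.} The sum of the fibre $\theta^{-1}(b)$, multiplied on the right by $\bullet$, lies in the subalgebra. So the value $a=\theta(\sigma)$ determines the value $b(a)$ of $\theta$ on $\sigma$ with the letter $\ell$ deleted. Thus $D\Pi_a=\Pi_{b(a)}D\Pi_a$, whence
\[
\Pi_bDU=\sum_{a:\,b(a)=b}G_a .
\]
Finally, $DU=S+1=\sum_aG_a$ is invertible, and its inverse is a polynomial in $DU$.
\end{proof}

\subsection{II.B: The RSK Shape and the Recording Tableau}\label{sec:IIB}

For the rest of the paper, $\theta$ is the RSK shape and $n\geq 2$. The known result is:

\begin{thm}[{\cite[Th.~3.11]{Pan19}}]\label{thm:pang}
For any $P$, if the law of $X_0$ is constant on plactic classes, then $\{\sh(X_t)\}$ is the $P$-restriction-then-induction chain on partitions.
\end{thm}

(That chain is the descent operator chain on the Schur functions.) So we may take $\pi^\lambda$ uniform on the permutations of shape $\lambda$. For a distribution $\mu$ on $\sn$, put
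\[
\mu_Q(T):=\mu\{\sigma:Q(\sigma)=T\}.
\]
Call $P$ \emph{symmetric} if it is invariant under reversing compositions. For $0<p<1$, the \emph{riffle-shuffle of bias $p$} has $P(n-j,j)=\binom njp^j(1-p)^{n-j}$.

\begin{thm}[Valid initial distributions for the RSK shape]\label{thm:main}
Consider the conditions
\begin{align}
&\mu_Q(T)\text{ depends only on }\sh(T);\label{eq:unif}\\
&\mu_Q(T)+\mu_Q(eT)\text{ depends only on }\sh(T).\label{eq:symunif}
\end{align}
\begin{enumerate}[label=\roman*.]
\item For every $P$, condition (\ref{eq:unif}) implies that $\mu$ is valid.
\item For every $P$ of end type with $q\neq\frac12$, and for almost every $P$, the distribution $\mu$ is valid if and only if (\ref{eq:unif}) holds. Moreover, the law of $\{\sh(X_t)\}$ determines $\mu_Q$, whether or not $\mu$ is valid.
\item The conclusions of ii hold for the riffle-shuffle of bias $p$, unless $p/(1-p)$ lies in a finite set of algebraic units depending on $n$. In particular, they hold for all rational $p\ne\frac12$ and all transcendental $p$.
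\item For every symmetric $P$, condition (\ref{eq:symunif}) implies that $\mu$ is valid. The converse holds for every $P$ of end type with $q=\frac12$, and for almost every symmetric $P$.
\end{enumerate}
\end{thm}

The hypothesis of Theorem \ref{thm:pang} says that $Q(X_0)$ is uniform given the whole insertion tableau, whereas (\ref{eq:unif}) conditions only on the shape. If there are $\tau_n$ standard tableaux and $\kappa_n$ partitions of size $n$, the two conditions define polytopes of dimensions $\tau_n-1$ and $n!-\tau_n+\kappa_n-1$. Part i is easy: it amounts to combining Theorem \ref{thm:pang} with Pang's observation \cite[Sec.~II.C]{Pan19} that $Q$ is a strong lumping. The work lies in the converses. One consequence of ii is that, for those $P$, the only valid deterministic starts are $12\cdots n$ and $n\cdots21$.

\begin{example}
For $n=3$, Theorem \ref{thm:pang} requires $\mu(132)=\mu(312)$ and $\mu(213)=\mu(231)$. Condition (\ref{eq:unif}) is the single equation
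\[
\mu(132)+\mu(231)=\mu(213)+\mu(312).
\]
Its necessity for bottom-to-random is visible after one step. The shape $(3)$ is reached with probability $\frac13$ from $132$ and $231$, and never from $213$ and $312$, while the down-up chain moves from $(2,1)$ to $(3)$ with probability $\frac16$. Condition (\ref{eq:symunif}) is vacuous for $n=3$, so there the shape is a strong lumping for every symmetric $P$.
\end{example}

To prove the theorem, let $V\subseteq\calh^*$ consist of the functions of $Q(\sigma)$, and write $T$ for the indicator of $\{Q(\sigma)=T\}$. Sending the indicator of $\sigma$ to $\sigma^{-1}$ is a Hopf-isomorphism $\fqsym^*\to\fqsym$ \cite{MR95}. It carries $T$ to the sum of the plactic class of $T$. So $V$ is the Poirier-Reutenauer Hopf algebra $\fsym$ \cite{PR95}, and it is stable under each $\Pi_\lambda$. Since $\tilde\mu_Q$ is uniform on each $\SYT(\lambda)$, condition (\ref{eq:unif}) says exactly that $\mu$ and $\tilde\mu$ agree on $V_n$. This proves part i, and reduces ii and iii to showing $\calo_P=V_n$.

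We compute in $V$ using plactic class sums. On words, $U$ inserts a new largest letter in all possible positions, $U'$ does the same with a new smallest letter, $D$ deletes the last letter, and $D'$ deletes the first letter; the results are standardised. Thus $UT$ is the sum of all ways to add a box with a new largest entry to $T$, and $DT$ is the sum of the reverse row insertions from the corners of $T$. By reverse-complement,
\[
U'=eUe,\qquad D'=eDe .
\]
Hence $UT$ and $U'T$ each consist of one tableau of every shape obtained by adding a box, and $DT$ and $D'T$ each consist of one tableau of every shape obtained by removing a box.

For a partition $\nu$, let $\nu^+$ be $\nu$ with a box added to its first row. Taking the terms of the appropriate shape in $U,U',D,D'$ defines maps
\[
u,u':\SYT(\nu)\to\SYT(\nu^+),\qquad d,d':\SYT(\nu^+)\to\SYT(\nu).
\]
Here $u$ appends a new largest entry to the first row, and $d$ deletes the last entry of the first row. The map $u'$ puts a new smallest entry at the start of the first row, shifting that row to the right; indeed, deleting this entry from the new row word restores the old one. We have $du=\id$, which is one of Fomin's local rules for RSK \cite{Fom95}. Conjugating by $e$ gives $d'u'=\id$.

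Put $R:=du'$. It preserves the relative order of the entries below the first row. If the first row of $A$ begins with $1,\dots,j$, where $j<\nu_1$, then that of $RA$ begins with $1,\dots,j+1$. Consequently, for $A\in\SYT(\nu)$,
\begin{equation}\label{eq:fixed}
R^{\nu_1}A\text{ has first row }1,\dots,\nu_1\text{, and is fixed by }R .
\end{equation}

\begin{lem}\label{lem:cond2}
Condition 2 of Theorem \ref{thm:general} holds for the RSK shape, for all $\ell$ and all $q\in[0,1]$.
\end{lem}
\begin{proof}
Let $\nu\vdash\ell-1$. Use downward induction on $\nu_1$, so that $\Pi_>:=\sum_{\gamma\vdash\ell-1,\ \gamma_1>\nu_1}\Pi_\gamma$ already lies in the algebra. Apart from $\nu$, every partition obtained by removing a box from $\nu^+$ has first part $\nu_1+1$. Therefore
\begin{equation}\label{eq:corner}
E:=(1-\Pi_>)\,G_{\nu^+}\,(1-\Pi_>)=\Pi_\nu G_{\nu^+}\Pi_\nu .
\end{equation}
If $E$ is invertible on $\Pi_\nu V_{\ell-1}$, then $\Pi_\nu$ is a polynomial in $E$, as required. On that space,
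\[
E=\bigl(q^2+(1-q)^2\bigr)\id+q(1-q)(R+d'u).
\]
Suppose a non-zero linear functional $z$ on $\Pi_\nu V_{\ell-1}$ satisfies $zE=0$. Take $A\in\SYT(\nu)$ maximising $|z(A)|$. Since $q^2+(1-q)^2\ge2q(1-q)$, the equation $z(EA)=0$ forces $q=\frac12$ and $z(RA)=-z(A)$. Then $RA$ is again a maximiser. Repeating, (\ref{eq:fixed}) yields a maximiser $B$ with $z(B)=-z(B)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.ii]
It remains to check condition 1. Let $\lambda\vdash\ell$. Each of $\Pi_\lambda U$ and $\Pi_\lambda U'$ maps the tableaux of size $\ell-1$ with shape inside $\lambda$ bijectively onto $\SYT(\lambda)$, and kills the others. So
\[
\Pi_\lambda U_q=\bigl(q\id+(1-q)g\bigr)\Pi_\lambda U
\]
for a permutation $g$ of $\SYT(\lambda)$. The eigenvalues of $g$ have modulus $1$, so the first factor is invertible when $q\neq\frac12$.
\end{proof}

\subsection{II.C: Integrality and Biased Riffle-Shuffles}

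An ``almost every $P$'' statement does not by itself decide any given shuffle. To treat riffle-shuffles, we repeat the argument for $q=1$ over the integers.

\begin{lem}\label{lem:poly}
There is a polynomial $\Phi_n$ in variables $x_I$, indexed by the compositions $I\neq(n),(n-1,1)$ of $n$, with integer coefficients and constant term $1$, that has the following property. If $w_{(n-1,1)}>0$ and $\Phi_n$ is non-zero at $x_I=w_I/w_{(n-1,1)}$, then $\calo_P=V_n$.
\end{lem}
\begin{proof}
Take $q=1$, so $S=UD$. Let $L_\ell$ be the smallest additive subgroup of $V_\ell$ that contains the one-row tableau $\Pi_{(\ell)}\one_\ell$ and is stable under $S$ and all $\Pi_\lambda$. We claim that $L_\ell$ contains every tableau of size $\ell$. This is clear for $\ell=1$.

The group $DL_\ell$ contains the one-row tableau of size $\ell-1$. As in Lemma \ref{lem:descend}, it is stable under each $G_\lambda$, and so under $S$. For $q=1$ the operator $E$ in (\ref{eq:corner}) equals $\Pi_\nu$, so each $\Pi_\nu$ lies in the ring generated over $\mathbb Z$ by the $G_\lambda$. Thus $DL_\ell\supseteq L_{\ell-1}$, and $L_\ell\supseteq\Pi_\lambda UL_{\ell-1}$ for all $\lambda$. The claim follows by induction.

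Hence each tableau $T$ of size $n$ is an integer combination of expressions $\Pi_{\lambda^0}S\Pi_{\lambda^1}\cdots S\Pi_{\lambda^t}\one_n$. Fix one such combination for each $T$. Replace every $S$ in it by $S(x):=S+\sum_Ix_I\,m\Delta_I$, and call the result $T(x)$. The operators $m\Delta_I$ have integer matrices in the tableau basis. So the determinant $\Phi_n$ of the vectors $T(x)$ in that basis has integer coefficients, and $\Phi_n(0)=1$. At $x_I=w_I/w_{(n-1,1)}$ we have $K=w_{(n)}\id+w_{(n-1,1)}S(x)$, so every $T(x)$ lies in $\calo_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.iii]
Put $\beta=p/(1-p)$. For the riffle-shuffle, $x_{(n-j,j)}=\beta^{j-1}$ for $2\le j\le n-1$, and the other $x_I$ are zero. So, if $\calo_P\ne V_n$, then $\beta$ is a root of a fixed integer polynomial with constant term $1$. There are finitely many such $\beta$, and for each of them $\beta^{-1}$ is an algebraic integer.

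Conjugation by $e$ fixes each $\Pi_\lambda$ and exchanges the riffle-shuffles of biases $p$ and $1-p$; also $e\one_n=\one_n$. So the bias $1-p$ is exceptional too, and $\beta$ is an algebraic integer. Thus $\beta$ is a unit. The only positive rational unit is $1$.
\end{proof}

\begin{rem*}
Whenever $\calo_P=V_n$ for the shape, every function on $\sn$ is observable for the finer statistic of the insertion tableau, because RSK is a bijection. So, for the insertion tableau, Theorem \ref{thm:subalgebra} extends to all the shuffles in parts ii and iii.
\end{rem*}

\subsection{II.D: Symmetric Shuffles and Evacuation}\label{sec:IID}

Let $V_n^+$ be the subspace of $V_n$ fixed by $e$. Conjugating $m\Delta_I$ by $e$ reverses $I$. So, if $P$ is symmetric, then $K$ commutes with $e$ on $V_n$, and $\calo_P\subseteq V_n^+$. Condition (\ref{eq:symunif}) says that $\mu$ and $\tilde\mu$ agree on $V_n^+$, so the first assertion of Theorem \ref{thm:main}.iv follows. As $V_n^+\neq V_n$ for $n\geq3$, the exclusions of $q=\frac12$ and $p=\frac12$ in parts ii and iii are necessary.

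For the converse, condition 1 is no longer available. The missing functions will come from the nilpotent operator $N$, by way of the following lemma.

\begin{lem}\label{lem:connected}
If $z:\SYT(\nu)\to\mathbb R$ satisfies $z(dT)=z(d'T)$ for all $T\in\SYT(\nu^+)$, then $z$ is constant.
\end{lem}
\begin{proof}
Induct on the number of rows of $\nu$; with at most one row there is only one tableau. Taking $T=u'A$ gives $z(RA)=z(A)$. By (\ref{eq:fixed}), it follows that $z(A)=\bar z(\bar A)$, where $\bar A$ is the standardisation of $A$ with its first row removed, and $\bar z$ is a function on $\SYT(\bar\nu)$ for $\bar\nu=(\nu_2,\nu_3,\dots)$. It suffices to show that $\bar z(dC)=\bar z(d'C)$ for all $C\in\SYT(\bar\nu^+)$.

Write the row word of $C$ as $wcx$, where $cx$ is the first row and $x$ is its last letter. So $c$ has length $\nu_2$. By definition of $d'$, we have $wcx\equiv vw'$, where $v$ is a letter and $w'$ is the row word of a tableau that standardises to $d'C$. Let $s$ be an increasing word of $\nu_2$ new letters, smaller than all those of $C$. Let $h$ be an increasing word of $\nu_1-\nu_2$ new letters, larger than all those of $C$. Inserting $s$ into the row $cx$ bumps exactly the letters of $c$, so $cxs\equiv csx$. Therefore
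\[
w\,c\,s\,x\,h\ \equiv\ w\,c\,x\,s\,h\ \equiv\ v\,w'\,s\,h .
\]
The left side is the row word of a tableau of shape $\nu^+$ with first row $sxh$; let $T$ be its standardisation. Then $\overline{dT}=dC$. On the right side, $w'sh$ is the row word of a tableau of shape $\nu$ with first row $sh$. Its standardisation occurs in $D'T$, so it is $d'T$. Hence $\overline{d'T}=d'C$, and $\bar z(dC)=z(dT)=z(d'T)=\bar z(d'C)$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}.iv]
Take $q=\frac12$. By Lemmas \ref{lem:obs} and \ref{lem:jordan}, it is enough to prove $\calo_n=V_n^+$. This is clear for $n\le1$; we proceed by induction.

Let $Z$ be the space of linear functionals $y$ on $V_n$ with $ye=y$ and $y(\calo_n)=0$. Every functional on $V_n^+$ has an $e$-invariant extension to $V_n$, so we must show $Z=0$. The operators $N$ and $\Pi_\lambda$ commute with $e$ and preserve $\calo_n$, so $Z$ is stable under composition with them. If $Z\ne0$, choose a non-zero $y\in Z$ supported on a single shape $\lambda$, with $\lambda_1$ as large as possible.

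Put $z=yU$. This functional on $V_{n-1}$ is non-zero, and is supported on shapes contained in $\lambda$. Also $yU'=yeUe=ze$. By Lemmas \ref{lem:descend} and \ref{lem:cond2} and the inductive hypothesis, $(U+U')V_{n-1}^+\subseteq\calo_n$. So $z$ vanishes on $V_{n-1}^+$, which means $ze=-z$. Hence
\begin{equation}\label{eq:yz}
yU'=-z,\qquad yN=\tfrac12\,z(D-D').
\end{equation}

Let $\nu$ be obtained by removing a box from $\lambda$ outside the first row. Then $\nu^+$ has first part $\lambda_1+1$, so $yN\Pi_{\nu^+}=0$ by the choice of $\lambda$. For $T\in\SYT(\nu^+)$, the terms of $DT$ and $D'T$ of shape other than $\nu$ have first row of length $\lambda_1+1$, and $z$ vanishes on them. So (\ref{eq:yz}) gives $z(dT)=z(d'T)$. By Lemma \ref{lem:connected}, $z$ is constant on $\SYT(\nu)$. Since $ze=-z$, this constant is zero.

So $z$ is supported on the shape $\gamma$ with $\gamma^+=\lambda$, and $y$ vanishes on all tableaux except those of the form $uB$ with $B\in\SYT(\gamma)$. On these, $y(uB)=z(B)$. Take $A$ with $z(A)\neq0$. By (\ref{eq:yz}), $y(u'A)=-z(A)\ne0$. So $u'A=uB$ for some $B$, and applying $d$ gives $B=RA$. Thus $z(RA)=-z(A)\neq0$. Repeating this contradicts (\ref{eq:fixed}).
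\end{proof}

\subsection{II.E: Other Cut Distributions}\label{sec:IIE}

A shuffle that always removes several cards forgets part of the recording tableau before it can be observed. For cards taken from the bottom, the loss can be described exactly. Write $Q|_j$ for the subtableau of $Q$ containing $1,\dots,j$.

\begin{thm}[Moving at least $k$ bottom cards]
Suppose $P$ is supported on the compositions $(n-r,1^r)$, for $0\le r\le n-1$, and let $k$ be the least positive $r$ that occurs. Then $\mu$ is valid if and only if
\[
\mu\{\sigma:\sh(\sigma)=\lambda,\ Q(\sigma)|_{n-k}=A\}=\mu\{\sigma:\sh(\sigma)=\lambda\}\,\frac{\dim(\lambda/\nu)}{\dim\lambda}
\]
for all $\lambda\vdash n$, all $\nu\vdash n-k$ contained in $\lambda$, and all $A\in\SYT(\nu)$.
\end{thm}
\begin{proof}
The two sides are the expectations of $\Pi_\lambda U^kA$ under $\mu$ and $\tilde\mu$. So we must show that $\calo_P$ equals $L:=\sum_\lambda\Pi_\lambda U^kV_{n-k}$.

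Take $q=1$, so $N=0$. Then $K=c_0+\sum_{r\ge k}c_r(S)_r$, with all $c_r\ge0$ and $c_k>0$. As a function of the eigenvalue of $S$, this is constant on $\{0,\dots,k-1\}$ and strictly increasing on $\{k-1,\dots,n\}$. The same is true of $(S)_k=U^kD^k$. So $K$ and $U^kD^k$ are polynomials in each other, and $\calo_P\subseteq L$.

Now let $W=D^k\calo_P$. It contains $\one_{n-k}$ and is stable under each $D^k\Pi_\lambda U^k$. Their sum is $(S+1)\cdots(S+k)$ by (\ref{eq:falling}), which separates the eigenvalues of $S$. So $W$ is stable under $S$.

Given $\nu\vdash n-k$, let $\lambda$ be $\nu$ with $k$ boxes added to the first row. Every other partition of $n-k$ inside $\lambda$ has first part exceeding $\nu_1$. As in (\ref{eq:corner}), and since $d^ku^k=\id$,
\[
(1-\Pi_>)\,D^k\Pi_\lambda U^k\,(1-\Pi_>)=\Pi_\nu .
\]
By downward induction on $\nu_1$, the space $W$ is stable under each $\Pi_\nu$. Thus $W\supseteq\calo_{n-k}=V_{n-k}$, and $L=\sum_\lambda\Pi_\lambda U^kD^k\calo_P\subseteq\calo_P$.
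\end{proof}

Finally, the hypothesis on the initial distribution can be dropped altogether only in degenerate cases.

\begin{thm}[Strong lumping via RSK shape]
Let $n\ge4$. Every initial distribution is valid if and only if $P$ is supported on $(n)$ and $(1^n)$.
\end{thm}
\begin{proof}
For such $P$ the chain either stays put or jumps to a uniform permutation, so it lumps strongly.

Conversely, suppose all point masses are valid. Then $K(\sigma,12\cdots n)$ depends only on $\sh(\sigma)$. Identify a composition with its set of proper partial sums, and put $g(J)=\sum_{I\supseteq J}w_I$ for $J\subseteq\{1,\dots,n-1\}$. If $\sigma$ has descent set $J$, then $K(\sigma,12\cdots n)=g(J)$. Every one-element descent set occurs in shape $(n-1,1)$, every two-element descent set occurs in shape $(n-2,1,1)$, and both $\{2\}$ and $\{1,3\}$ occur in shape $(n-2,2)$. So $g(\{i\})=g(\{i,j\})$ for all $i\ne j$. The difference of the two sides is the total weight of the $I$ containing $i$ but not $j$. Hence $w_I=0$ unless $I$ is empty or all of $\{1,\dots,n-1\}$.
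\end{proof}

Two questions remain. The unbiased riffle-shuffle is symmetric, so (\ref{eq:symunif}) is sufficient for it; we have not proved that (\ref{eq:symunif}) is necessary. We also do not know whether (\ref{eq:unif}) is necessary for every $P$ with $P(n-1,1)\neq P(1,n-1)$. A positive answer would remove all the possible exceptions in Theorem \ref{thm:main}.iii other than $p=\frac12$.

\end{document}
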